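\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\cC}{\mathcal{C}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The Bloom--Maynard bound for intersective polynomials]{A short proof of the Bloom--Maynard bound for intersective polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $h\in\mathbb{Z}[x]$ have degree $k$ and a root modulo every positive integer. Arala proved that a subset of $\{1,\ldots,N\}$ with no nonzero difference of the form $h(n)$, $n\in\mathbb{N}$, has density $O_h((\log N)^{-c\log\log\log N})$, where $c=c(k)>0$. We give a short proof of this theorem, which yields the stronger bound $O_h(\exp(-(\log N)^{1/(9k^2)}))$. The proof involves no iteration, and the only exponential sum estimates it quotes are the classical inequalities of Weyl and Hua.
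\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

How large can a set $A\subseteq\{1,\ldots,N\}$ be if no two of its elements differ by a nonzero square? In answer to a question of Lov\'asz, Furstenberg \cite{Furstenberg} and S\'ark\"ozy \cite{Sarkozy} showed that $|A|=o(N)$. S\'ark\"ozy's estimate was sharpened by Pintz, Steiger and Szemer\'edi \cite{PSS}, and then by Bloom and Maynard \cite{BM}, who reached
\begin{equation}\label{bm}
\frac{|A|}{N}\ll(\log N)^{-c\log\log\log N}.
\end{equation}
Green and Sawhney \cite{GS} later replaced the right side by $\exp(-c\sqrt{\log N})$, and Fan and Lott \cite{FL} by $\exp(-c\sqrt{\log N\log\log N})$.

The same question makes sense for the values of any polynomial $h$. If $h$ has no root modulo some $q$, then the multiples of $q$ avoid all these differences, so one has to restrict attention to the following class.

\begin{defn}[Intersective polynomial]
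We call $h\in\mathbb{Z}[x]$ \emph{intersective} if every positive integer divides $h(n)$ for some $n\in\mathbb{Z}$.
\end{defn}

For such $h$ the density does tend to zero, by work of Kamae and Mend\`es France \cite{KMF}. Following quantitative results of Lucier \cite{Lucier} and Rice \cite{Rice}, Arala \cite{Arala} proved \eqref{bm} for every intersective $h$, with $c$ depending only on the degree and the implied constant depending on $h$. Since then, Adajar et al.\ \cite{Adajar} have obtained $\exp(-c(\log N)^{\mu})$ for each $\mu<1/2$, and a preprint of OpenAI \cite{OpenAI} claims a power saving.

The last three arguments all pass repeatedly to subprogressions, and so need estimates that are uniform over Lucier's family of auxiliary polynomials. Each also has a substantial further component. In \cite{Arala} it is Rice's sieve together with the additive energy theorem of \cite{BM}, in \cite{Adajar} it is the arithmetic level-$d$ inequality of \cite{GS}, and in \cite{OpenAI} it is a construction of reflection-positive measures. Our aim is to prove Arala's theorem with none of these tools.

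\begin{thm}\label{main}
Let $h\in\mathbb{Z}[x]$ be intersective of degree $k\geq1$, and let $N\geq16$. Suppose that $A\subseteq\{1,\ldots,N\}$ contains no distinct $x,y$ with $x-y\in h(\mathbb{N})$. Then
$$\frac{|A|}{N}\ll_h\exp\left(-(\log N)^{1/(9k^2)}\right).$$
In particular, $|A|/N\ll_h(\log N)^{-\log\log\log N}$.
\end{thm}

We use the van der Corput method, which goes back to \cite{KMF}; see Slijep\v{c}evi\'c \cite{Sli} and Green \cite{Green} for quantitative versions. One looks for an exponential sum with frequencies in $h(\mathbb{N})$ whose real part is large near $0$ and almost nonnegative everywhere. Orthogonality then bounds $|A|$ in one step.

The closest earlier works are those of Fan and Lott \cite{FL} on squares and of Fan, Lott, Magyar, Matolcsi and Ruzsa \cite{Cubes} on cubes, and the framework below is theirs. Both use a signed weight which is a truncated series of Ramanujan sums (in \cite{FL} it is written as a divisor sum). Coefficients of the shape $d^{-\eta}$ occur in \cite{FL} for smooth $d$. That paper also uses an exponential cutoff, and places the complete sum and the oscillatory integral in the same sector $|\arg|\leq\pi/4$. The factorization over primes and the use of Weyl's inequality parallel \cite{Cubes}.

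Those papers rely on the homogeneity of $x^2$ and $x^3$ and on square root cancellation in Gauss sums, and there are correspondingly two points to address for general $h$. For the first, we centre the weight at a root of $h$ modulo $N!$. It turns out that the vanishing of the constant term is an adequate substitute for homogeneity, whatever the multiplicity of the root (Lemma \ref{local}). For the second, we allow the complete sum to leave the sector, and show that whenever it does so it is negligibly small (Proposition \ref{sector}). Any power saving in complete sums is then enough, and the plain coefficients $d^{-\eta}$ can be used for all $d$.

\section{Notation and conventions}

We write $e(x)=\exp(2\pi ix)$ and $\widehat{\mathbf{1}_A}(\theta)=\sum_{x\in A}e(x\theta)$. The mean value of a periodic function $f$ on $\mathbb{Z}$ is $\E_nf(n)$, and $p$ always denotes a prime. The Ramanujan sum
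$$c_d(n)=\sum_{\substack{1\leq r\leq d\\(r,d)=1}}e(rn/d)$$
is multiplicative in $d$, and $c_{p^i}(n)=p^i\mathbf{1}_{p^i\mid n}-p^{i-1}\mathbf{1}_{p^{i-1}\mid n}$ for $i\geq1$. We put
$$\cC=\{s\in\mathbb{C}\setminus\{0\}:|\arg s|\leq\pi/4\}.$$
A product of two elements of $\cC$ has nonnegative real part. Complex powers are taken on the principal branch.

Fix $h$ and $A$ as in Theorem \ref{main}, and let $b$ be the leading coefficient of $h$, of either sign. If $k=1$, then a root modulo $|b|$ forces $h(x)=b(x-r)$ with $r\in\mathbb{Z}$. In that case $h(\mathbb{N})$ contains $bm$ for all $m>|r|$, so $A$ has at most $|r|+1$ elements in each class modulo $|b|$, and the theorem holds. From now on $k\geq2$.

Implied constants may depend on $h$ unless subscripts indicate otherwise, and we may take $N$ to be large in terms of $h$. Our parameters are
\begin{gather*}
X=N^{1/k},\qquad P=X^{1/4},\qquad D=X^{1/2^{k+3}},\\
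L=\log N,\qquad\rho=\frac1{2k},\qquad\eta=L^{-\rho/2},\qquad\delta=\exp\left(-L^{1/(9k^2)}\right).
\end{gather*}

\section{The auxiliary weight}

\subsection{Construction of the weight}
Choose an integer $z$ with $N!\mid h(z)$. The rest of the proof makes no other use of intersectivity, and the size of $z$ plays no role.

\begin{defn}[Auxiliary weight]
For $n\in\mathbb{Z}$ and $\theta\in\mathbb{R}$, let
$$w(n)=\sum_{d\leq D}d^{-\eta}c_d(n-z),\qquad S(\theta)=\frac1X\sum_{n\geq1}w(n)\exp(-n^k/N)\,e(\theta h(n)).$$
For a reduced fraction $a/q$, let $\fS(a/q)=\E_n\,w(n)e(ah(n)/q)$.
\end{defn}

Thus $w$ is a linear combination of at most $D^2$ functions $e(rn/d)$ with $d\leq D$, with coefficients of modulus at most $1$. We shall show that $\Re S(\theta)\geq-2\delta$ for all $\theta$.

\subsection{The complete sums}
We begin with $\fS(a/q)$, for which we need Hua's bound.

\begin{lemma}\label{hua}
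If $q\geq1$ and $a_1,\ldots,a_k$ are integers with $\gcd(q,a_1,\ldots,a_k)=1$, then for every $\varepsilon>0$,
$$\E_n\,e\left(\frac{a_1n+\cdots+a_kn^k}{q}\right)\ll_{k,\varepsilon}q^{-1/k+\varepsilon}.$$
\end{lemma}
\begin{proof}
See \cite[Theorem 7.1]{Vaughan}.
\end{proof}

Put $g(x)=h(z+x)-h(z)$. This polynomial has integer coefficients, leading coefficient $b$ and no constant term. The next lemma says that the contribution of each prime to $\fS(a/q)$ is close to a positive real number.

\begin{lemma}\label{local}
Let $j\geq1$ and $p\nmid a$, and put $B_i=\E_n\,c_{p^i}(n)e(ag(n)/p^j)$. There are an integer $t\geq0$ with $p^j\mid bp^{kt}$ and a real number $R\geq0$ with $R\log p\ll_kp^{-\rho}$ such that
$$\left|p^{t\eta}\sum_{i=0}^jp^{-i\eta}B_i-1\right|\leq\eta R\log p\qquad\text{and}\qquad p^{t\eta}\sum_{i=0}^jp^{-i\eta}|B_i|\leq1+2R.$$
\end{lemma}
\begin{proof}
Let $G_i=\E_n\,e(ag(p^in)/p^j)$ for $i\geq0$, and let $G_{-1}=0$. The formula for $c_{p^i}$ gives $B_i=G_i-G_{i-1}$. Let $t\geq0$ be least such that $p^j$ divides every coefficient of $g(p^tx)$. We have $t\leq j$ because $g(0)=0$, and the leading coefficient shows that $p^j\mid bp^{kt}$. Moreover $G_i=1$ for $i\geq t$, so $B_i=0$ for $i>t$.

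For $1\leq l\leq t$, let $p^m$ be the least common denominator of the coefficients of $ag(p^{t-l}x)/p^j$. As there is no constant term, replacing $x$ by $p^mx$ clears all denominators. The minimality of $t$ therefore gives $m\geq l$, and Lemma \ref{hua} with $\varepsilon=\rho/2$ yields
\begin{equation}\label{G}
G_{t-l}\ll_kp^{-3\rho l/2}.
\end{equation}
Since $\eta\leq\rho/4$ for large $N$, it follows that
$$R:=\sum_{l=1}^tp^{l\eta}|G_{t-l}|\ll_kp^{-5\rho/4}\ll_k\frac{p^{-\rho}}{\log p}.$$
Collecting the coefficient of each $G_i$, we find
$$p^{t\eta}\sum_{i=0}^tp^{-i\eta}(G_i-G_{i-1})=1+(1-p^{-\eta})\sum_{l=1}^tp^{l\eta}G_{t-l}.$$
This gives the first inequality, because $0\leq1-p^{-\eta}\leq\eta\log p$. The same computation with $|G_i|+|G_{i-1}|$ in place of $G_i-G_{i-1}$ produces $1+(1+p^{-\eta})R$, which gives the second.
\end{proof}

\begin{prop}\label{sector}
We have $\fS(0)=1$. If $a/q$ is a reduced fraction with $1\leq q\leq N$, then either $\fS(a/q)\in\cC$ or $|\fS(a/q)|\leq\delta$.
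\end{prop}
\begin{proof}
Since $q\mid h(z)$, translating $n$ by $z$ gives
$$\fS(a/q)=\sum_{d\leq D}d^{-\eta}B(d),\qquad B(d)=\E_n\,c_d(n)e(ag(n)/q).$$
A function of period $q$ is orthogonal to $e(rn/d)$ when $(r,d)=1$ and $d\nmid q$. Hence only divisors $d$ of $q$ contribute, and in particular $\fS(0)=1$.

Write $a/q\equiv\sum_{p^j\parallel q}a_p/p^j\pmod1$ with $p\nmid a_p$. Apply Lemma \ref{local} to each $a_p/p^j$, and call the resulting quantities $B_{p,i}$, $t_p$ and $R_p$. For a divisor $d=\prod_{p\mid q}p^{i_p}$ of $q$, the Chinese Remainder Theorem gives $B(d)=\prod_{p\mid q}B_{p,i_p}$. The integer $T=\prod_{p\mid q}p^{t_p}$ satisfies $q\mid bT^k$, so that $T^{-\eta}\ll q^{-\eta/k}$. Also, $q$ has at most $2\log q$ prime factors, whence
\begin{equation}\label{sumR}
\sum_{p\mid q}R_p\log p\ll\sum_{m\leq2\log q}m^{-\rho}\ll(\log q)^{1-\rho}.
\end{equation}

Suppose first that $q>D$. By the second inequality of Lemma \ref{local},
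\begin{equation}\label{large}
|\fS(a/q)|\leq\sum_{d\mid q}d^{-\eta}|B(d)|\leq T^{-\eta}\prod_{p\mid q}(1+2R_p)\ll\exp\Bigl(-\frac{\eta\log D}{k}+2\sum_{p\mid q}R_p\Bigr).
\end{equation}
Here $\eta\log D\gg L^{1-\rho/2}$, whereas $\sum_{p\mid q}R_p\ll L^{1-\rho}$ by \eqref{sumR}. So $|\fS(a/q)|\leq\delta$.

Now suppose that $q\leq D$. Every divisor of $q$ then occurs in the sum for $\fS(a/q)$, which therefore factors over the primes. Each $\eta R_p\log p$ is at most $1/2$ for large $N$, so we may take logarithms in the first inequality of Lemma \ref{local}. We obtain a complex number $E$ with
\begin{equation}\label{small}
\fS(a/q)=T^{-\eta}\exp(E),\qquad|E|\leq2\eta\sum_{p\mid q}R_p\log p.
\end{equation}
If $|E|\leq\pi/4$, then $\fS(a/q)\in\cC$. Otherwise \eqref{sumR} gives $1\ll|E|\ll\eta(\log q)^{1-\rho}$, and so
$$\log q\gg\eta^{-1/(1-\rho)}\geq\eta^{-1-\rho}.$$
In particular $q$ is large, so that $|E|\leq(\eta\log q)/(2k)$ and
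$$\fS(a/q)\ll\exp\left(-\frac{\eta\log q}{2k}\right).$$
Since $\eta\log q\gg\eta^{-\rho}=L^{1/(8k^2)}$, we again have $|\fS(a/q)|\leq\delta$.
\end{proof}

\section{Exponential sum estimates}

We pass from $\fS$ to $S$ by a standard division into major and minor arcs. The minor arcs are handled by Weyl's inequality.

\begin{lemma}\label{weyl}
Let $F$ be a real polynomial of degree $k$ with leading coefficient $\alpha$, and suppose that $|\alpha-a/q|\leq q^{-2}$ with $(a,q)=1$. Then, for $Y>0$ and $\varepsilon>0$,
$$\sum_{1\leq n\leq Y}e(F(n))\ll_{k,\varepsilon}Y^{1+\varepsilon}\left(\frac1q+\frac1Y+\frac q{Y^k}\right)^{2^{1-k}}.$$
\end{lemma}
\begin{proof}
See \cite[Lemma 2.4]{Vaughan}. For $Y<1$ the sum is empty.
\end{proof}

\begin{lemma}\label{arcs}
Let $\theta\in\mathbb{R}$.
\begin{enumerate}[label=(\roman*)]
\item If $\theta=a/q+\beta$ with $(a,q)=1$, $1\leq q\leq|b|P$ and $|\beta|\leq P/N$, then
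$$S(\theta)=\Gamma(1+1/k)\,\zeta^{-1/k}\,\fS(a/q)+O(1/D),\qquad\text{where }\zeta=1-2\pi ibN\beta.$$
\item If $\theta$ has no such representation, then $S(\theta)\ll1/D$.
\end{enumerate}
\end{lemma}
\begin{proof}
For bounded $f$ and $\Re\zeta=1$, exchanging the sum and the integral shows that
\begin{equation}\label{abel}
\sum_{n\geq1}f(n)\exp(-\zeta n^k/N)=\int_0^\infty\Bigl(\sum_{1\leq n\leq uX}f(n)\Bigr)k\zeta u^{k-1}\exp(-\zeta u^k)\,du.
\end{equation}

(i) Put $f(n)=w(n)e(ah(n)/q)$. We have $e(\beta h(n))=e(\beta bn^k)+O(|\beta|n^{k-1})$ and $\sum_{n\geq1}n^{k-1}\exp(-n^k/N)\ll N$. As $|w|\leq D^2$, this gives
$$S(\theta)=\frac1X\sum_{n\geq1}f(n)\exp(-\zeta n^k/N)+O(D^2P/X).$$
Now $f$ is a sum of at most $D^2$ functions, each bounded by $1$ and of period at most $Dq$. Hence $\sum_{1\leq n\leq uX}f(n)=\fS(a/q)uX+O(D^3q)$. We insert this in \eqref{abel} and use $q|\zeta|\ll P^2$ to get
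$$S(\theta)=\fS(a/q)\int_0^\infty k\zeta u^k\exp(-\zeta u^k)\,du+O(D^3P^2/X).$$
The integral equals $\Gamma(1+1/k)\zeta^{-1/k}$. Indeed, this follows for real $\zeta>0$ by substituting $v=\zeta u^k$, and both sides are analytic for $\Re\zeta>0$. Finally, $D^3P^2/X=D^3X^{-1/2}\leq1/D$.

(ii) By Dirichlet's theorem there is a reduced fraction $a/q$ with $1\leq q\leq N/P$ and $|b\theta-a/q|\leq P/(qN)\leq q^{-2}$. We must have $q>P$, since otherwise $a/(bq)$ in lowest terms would give a representation as in (i). For any real $\xi$ and any $u>0$, Lemma \ref{weyl} with $\varepsilon=2^{-k-3}$ gives
$$\sum_{1\leq n\leq uX}e(\theta h(n)+\xi n)\ll(uX)^{1+\varepsilon}\left(\frac{1+u^{-k}}{P}\right)^{2^{1-k}}\ll\frac{X(1+u^2)}{D^3}.$$
In the last step we used $X^\varepsilon=D$, $P^{2^{1-k}}=D^4$ and $k2^{1-k}\leq1$. Summing over the exponentials that make up $w$, we obtain
$$\sum_{1\leq n\leq uX}w(n)e(\theta h(n))\ll\frac{X(1+u^2)}{D},$$
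and \eqref{abel} with $\zeta=1$ completes the proof.
\end{proof}

\section{Positivity and end of the proof}

\begin{proof}[Proof of Theorem \ref{main}]
In Lemma \ref{arcs}(i) we have $\Re\zeta=1$. Since $k\geq2$, the factor $\Gamma(1+1/k)\zeta^{-1/k}$ lies in $\cC$ and has modulus at most $1$. By Proposition \ref{sector}, its product with $\fS(a/q)$ has real part at least $-\delta$. As $1/D=o(\delta)$, the two parts of Lemma \ref{arcs} together give
\begin{equation}\label{pos}
\Re S(\theta)+2\delta\geq0\qquad\text{for all }\theta\in\mathbb{R}.
\end{equation}
If $|\theta|\leq1/(6N)$, we may take $a/q=0/1$. Then $\fS(a/q)=1$ and $|\zeta|\ll1$, so $\Re S(\theta)\gg1$. For these $\theta$ we also have $\Re\widehat{\mathbf{1}_A}(\theta)\geq|A|/2$. Discarding all other $\theta$ by means of \eqref{pos}, we find that
\begin{equation}\label{lower}
\int_{-1/2}^{1/2}|\widehat{\mathbf{1}_A}(\theta)|^2\bigl(\Re S(\theta)+2\delta\bigr)\,d\theta\gg\frac{|A|^2}{N}.
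\end{equation}

On the other hand, the integral of $|\widehat{\mathbf{1}_A}(\theta)|^2e(\theta h(n))$ counts the pairs $x,y\in A$ with $x-y=h(n)$. For $n\geq1$, our hypothesis says that this count is zero unless $h(n)=0$, in which case it is $|A|$. Since $h$ has at most $k$ roots and $|w|\leq D^2$, the left side of \eqref{lower} is at most
$$\left(\frac{kD^2}{X}+2\delta\right)|A|\leq3\delta|A|.$$
Therefore $|A|/N\ll\delta$. The last assertion of the theorem follows because $\log L\cdot\log\log L=o(L^{1/(9k^2)})$.
\end{proof}

\begin{remark}
With one more classical input, the same weight gives
$$\frac{|A|}{N}\ll_h\exp\left(-c\sqrt{\log N}\right),\qquad c=c(k)>0,$$
which is the bound of \cite{GS} for every intersective polynomial. The input is Weil's theorem \cite{Weil}: if $p>k$ and $F\in\mathbb{Z}[x]$ has degree at most $k$ and is nonconstant modulo $p$, then $|\E_n\,e(F(n)/p)|\leq(k-1)p^{-1/2}$.

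For such $F$ and $m\geq2$, averaging over the shifts $n\mapsto n+p^{m-1}y$ leaves only those $n$ with $p\mid F'(n)$, so $|\E_n\,e(F(n)/p^m)|\leq(k-1)/p$. Thus, in addition to \eqref{G}, we have $G_{t-l}\ll_kp^{-1/2}$, this being trivial for $p\leq k$. Now take $\eta=c_0L^{-1/2}$, with $0<c_0\leq1$ to be chosen. Using the new bound for $l\leq k$ and \eqref{G} for $l>k$, we get $R_p\ll_kp^{k\eta-1/2}$. Since $L^{k\eta}\ll_k1$, Chebyshev's estimate gives, for $q\leq N$,
$$\sum_{p\mid q}R_p\log p\ll_k\sum_{p\leq L}\frac{\log p}{\sqrt p}+\frac1{\sqrt L}\sum_{p\mid q}\log p\ll_k\sqrt L.$$
Treating the primes $p\leq L^{1/4}$ separately, we deduce that $\sum_{p\mid q}R_p\ll_k\sqrt L/\log L$.

If $c_0$ is small enough in terms of $k$, then \eqref{small} shows that $\fS(a/q)\in\cC$ for all $q\leq D$. For $D<q\leq N$, \eqref{large} gives $|\fS(a/q)|\leq\exp(-c\sqrt L)$ with $c=c_0/(2^{k+4}k^2)$. So Proposition \ref{sector} holds with $\delta=\exp(-c\sqrt L)$, and the rest of the proof is unchanged.
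\end{remark}

\end{document}
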